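\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\<{\langle}
\def\>{\rangle}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\FF{\mathbb F}
\def\JJ{\mathbb J}
\def\cb{\mathcal B}
\def\cg{\mathcal G}
\def\ck{\mathcal K}
\def\co{\mathcal O}
\def\brF{{\breve F}}
\def\Gr{{\rm Gr}}
\def\ad{{\rm ad}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\chr}{char}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
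\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{A Torelli theorem for affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, in rank at least two, the intersection pattern of the irreducible components of a closed basic affine Deligne-Lusztig variety determines the local field, the Bruhat-Tits building of the twisted centralizer, and the Chen-Zhu multiplicity. For absolutely simple groups we deduce that the underlying topological space determines the whole defining datum in two cases: for minuscule cocharacters, which covers basic Rapoport-Zink spaces with hyperspecial level, and for arbitrary cocharacters of split classical groups when $b=1$. Local fields of characteristic $2$ and $3$ are excluded from the last assertion.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background}
Affine Deligne-Lusztig varieties \cite{R} are the group-theoretic models for the reduced loci of Rapoport-Zink spaces, and they uniformize the basic loci of Shimura varieties \cite{RZ}. In the affine Grassmannian their irreducible components are now understood as a set with a group action. Nie \cite{N2} proved the conjecture of Chen and Zhu that the orbits correspond to the crystal basis of a weight space for the dual group. Special cases are due to Xiao-Zhu \cite{XZ} and Hamacher-Viehmann \cite{HV1}, and the numerical statement was also obtained by Zhou-Zhu \cite{ZZ}. The stabilizers were found by He-Zhou-Zhu \cite{HZZ} and by Nie \cite{N2}.

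The next question is how the components fit together. In the situation of Vollaard-Wedhorn \cite{VW}, and more generally in the fully Hodge-Newton decomposable cases of G\"ortz-He-Nie \cite{GHN}, the variety has a stratification indexed by facets of a Bruhat-Tits building. Beyond this short list there are explicit descriptions of particular families, such as \cite{FHI}, and there is the $\JJ$-stratification of Chen-Viehmann \cite{CV}, recently studied by Shimada \cite{Sh}.

\subsection{Main results}
We study the inverse problem: how much of the defining datum is remembered by the variety? The dimension and the Chen-Zhu multiplicity depend only on combinatorial data and do not see the local field. We will show that the way in which the components meet remembers far more.

Let $F$ be a non-archimedean local field with residue field $\FF_q$, let $\brF$ be its completed maximal unramified extension, and let $\s$ be the Frobenius. Let $G$ be an adjoint $F$-simple group and let $b \in G(\brF)$ be basic. The $\s$-centralizer of $b$ is $\JJ = J(F)$ for an inner form $J$ of $G$. Write $J = \Res_{E/F} H$ with $H$ absolutely simple. Let $\cb$ be the Bruhat-Tits building of $\JJ$; its dimension is $\rk_F J$.

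Let $\ck \subseteq G(\brF)$ be a $\s$-stable parahoric subgroup, and let $D$ be a finite union of $\ck$-double cosets such that $D/\ck$ is locally closed. Set
$$X_D(b) = \{g \in G(\brF);\ g^{-1} b \s(g) \in D\}/\ck.$$
Let $X$ be a connected component of $X_D(b)$. Its \emph{intersection graph} $\cg(X)$ has as vertices the set $\Irr X$ of irreducible components, two distinct components being adjacent if they meet. The graph depends only on the topological space $X$.

Primed letters always refer to a second set of data of the same kind. No group action is part of the structure: isomorphisms are not assumed to be equivariant.

\begin{thm}\label{building}
Suppose that $\rk_F J \ge 2$ and that $X$ is not quasi-compact. Then each isomorphism of graphs $\psi: \cg(X) \to \cg(X')$ induces a canonical isomorphism of buildings $\phi_\psi: \cb \to \cb'$, and the fields $E$ and $E'$ are isomorphic. If $\chr F \neq 2,3$, then $\phi_\psi$ comes from an isomorphism of pairs $(E,H) \cong (E',H')$.
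\end{thm}

The condition $\chr F \ne 2,3$ allows all $p$-adic fields, including those with $p = 2,3$.

\begin{rmk}
In particular, such a variety over a $p$-adic field is never homeomorphic to one over a field of Laurent series. The rank condition cannot be dropped. For $G = {\rm PGL}_2$, $b=1$ and $\mu$ the positive coroot, a connected component of the variety $X_{\le\mu}(1)$ defined below is a tree of projective lines. They are glued at their $\FF_q$-points, with $q+1$ lines through each such point. This space depends only on $q$.
\end{rmk}

By the \emph{hyperspecial case} we mean that $G$ is unramified, $\ck = K = G(\co_\brF)$, and $D$ is the closure of $K t^\mu K$. Here $t$ is a uniformizer and $\mu \neq 0$ is a dominant cocharacter. We then write $X_{\le\mu}(b)$ for $X_D(b)$. In this case $X$ is never quasi-compact when $J$ is isotropic. The stabilizer of $C \in \Irr X$ is the parahoric subgroup of a vertex $v(C) \in \cb$, which we call the \emph{center} of $C$. The number of $\JJ$-orbits of components is the Chen-Zhu multiplicity $\dim V_\mu(\l_b)$; see \S\ref{hyp}.

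\begin{thm}\label{center}
In Theorem \ref{building}, suppose that $X$ and $X'$ are in the hyperspecial case. Then

(1) $v(\psi(C)) = \phi_\psi(v(C))$ for all $C \in \Irr X$;

(2) $\dim V_\mu(\l_b) = \dim V_{\mu'}(\l_{b'})$;

(3) if $\dim V_\mu(\l_b) = 1$, for instance if $G$ is split and $\mu$ is minuscule, then $\Aut \cg(X)$ embeds in $\Aut \cb$.
\end{thm}

For example, take the Rapoport-Zink space of principally polarized supersingular $p$-divisible groups of dimension $g \ge 4$. Then $\Aut \cg(X)$ is exactly $\JJ$; see Corollary \ref{siegel}.

Our main result recovers the cocharacter as well.

\begin{thm}\label{torelli}
Let $X$ and $X'$ be in the hyperspecial case, with $G$ and $G'$ absolutely simple. Suppose that $\rk_F J \ge 2$, that $\chr F \ne 2,3$, and that one of the following holds:

(a) $\mu$ and $\mu'$ are minuscule;

(b) $G$ is split of classical type or of type $G_2$, and $b=1$.

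Then $X$ and $X'$ are homeomorphic if and only if the data $(F,G,\mu,[b])$ and $(F',G',\mu',[b'])$ are isomorphic.
\end{thm}

Case (b) rests on the following two facts. For dominant $\nu$ let $V_\nu$ be the irreducible representation of the dual group with highest weight $\nu$, and set
$$n_\mu(\nu) = \dim \Hom_{\widehat G}(V_\mu, \End V_\nu).$$
For every split group of rank at least two, the graph $\cg(X)$ determines the function $n_\mu$ (Proposition \ref{read}). In classical types and in type $G_2$, this function and $\dim X$ determine $\mu$ up to a diagram automorphism (Theorem \ref{rep}).

Finally we give a global statement. Consider a Shimura datum of Hodge type whose group $\mathbf G$ has absolutely simple adjoint quotient. Take hyperspecial level at a prime $p>2$, and level $K^p$ away from $p$. Let $\mathbf I$ be the inner form of $\mathbf G$ that uniformizes the basic locus. A geometric connected component $S$ of the basic locus has the form $\Gamma \backslash X$, with $\Gamma \subseteq \mathbf I^\ad(\QQ)$ a $p$-arithmetic group.

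\begin{thm}\label{global}
Suppose that $\mathbf I^\ad$ has $\QQ_p$-rank at least two and that $K^p$ is sufficiently small, in a sense depending only on the Shimura datum and $p$. Let $S'$ satisfy the same hypotheses. If the finite graphs $\cg(S)$ and $\cg(S')$ are isomorphic, then $p = p'$ and there is a $\QQ$-isomorphism $\mathbf I^\ad \cong \mathbf I'^{\,\ad}$ carrying $\Gamma$ to $\Gamma'$.
\end{thm}

\begin{rmk}
We do not obtain a complete criterion for two given components to meet. Nor do we recover a non-minuscule $\mu$ when $[b] \neq [1]$, when $G$ is not split, or in types $E_6$, $E_7$, $E_8$, $F_4$. In those cases we prove only Theorems \ref{building} and \ref{center}.
\end{rmk}

\subsection{Strategy}
In \S\ref{sec-graph} we observe that $\cg(X)$ is quasi-isometric to $\cb$. Theorem \ref{building} then follows from the rigidity theorems of Kleiner-Leeb \cite{KL} and Tits \cite{Ti}. This locates a component in $\cb$ only up to a bounded error, and all the information about $\mu$ lies within that error. The theorem on stabilizers removes it and gives Theorem \ref{center}.

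In \S\ref{sec-radius} we take $G$ split and $b=1$, and attach to each component a dominant cocharacter, its radius. We compute exactly how far apart the centers of two meeting components can be. This expresses the radii, and hence $n_\mu$, in terms of the graph. In \S\ref{sec-rep} we extract from $n_\mu$ a sum of weight multiplicities over the elliptic elements of the Weyl group, and read $\mu$ from the boundary of its support. Theorems \ref{torelli} and \ref{global} are proved in \S\ref{sec-proof}.

\subsection{Comparison with earlier work}
The results of \cite{N2} and \cite{HZZ} describe $\Irr X$ with its group action given. Here they serve as input, and the group is recovered from the variety. Recovering a group from a space through its building is the method of Berkovich \cite{Be} for Drinfeld's upper half space, and of R\'emy-Thuillier-Werner \cite{RTW} for its finite field analogue. Those arguments use the explicit geometry of one space, which is not available in our generality. Using quasi-isometric rigidity to map the automorphism group of a graph to that of a building is a known technique in geometric group theory; see Furman \cite{Fu} and de la Salle-Tessera \cite{ST}. The description of components by convolution fibers in \S\ref{sec-radius} is due to Xiao-Zhu \cite{XZ}; we include proofs in the form that we need.

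\section{Preliminaries}

\subsection{Buildings}
Suppose that $J$ is isotropic. Then $\cb$ is a thick, irreducible, locally finite Euclidean building. The group $\JJ$ acts on it faithfully, properly and cocompactly. Its boundary at infinity is the spherical building of $H$ over $E$. A group of isometries of $\cb$ with a bounded orbit has a fixed point \cite[II.2.8]{BH}.

The parahoric subgroup of a vertex $v$ fixes no point other than $v$. Indeed, it would otherwise fix a facet having $v$ as a proper face, whereas it surjects onto the rational points of its reductive quotient.

A \emph{homothety} is a bijection that multiplies distances by a constant. The open alcoves are the connected components of the locus where $\cb$ is a manifold. So a homothety $\cb \to \cb'$ is a simplicial isomorphism, and a homothety $\cb \to \cb$ is an isometry.

\begin{lem}\label{unique}
Two homotheties $\cb \to \cb'$ that agree at infinity are equal. In particular, two homotheties at bounded distance from each other are equal.
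\end{lem}
\begin{proof}
Let $g$ be an isometry of $\cb$ that is trivial at infinity. An apartment is determined by its boundary, so $g$ preserves each apartment and acts on it by a translation. Any two points lie in an apartment, so $d(x,gx)$ is constant. As $\cb$ has no Euclidean factor, $g=1$ by \cite[II.6.15]{BH}.
\end{proof}

We use the following three theorems. In the first two, $\dim \cb \ge 2$ and $J'$ is isotropic.

\begin{thm}[{\cite[Theorem 1.1.3]{KL}}]\label{KL}
Each quasi-isometry $\cb \to \cb'$ is at bounded distance from a homothety. For given $\cb$ and $\cb'$, the bound depends only on the quasi-isometry constants.
\end{thm}

\begin{thm}[{\cite[Theorem 5.8]{Ti}}]\label{tits}
Each isomorphism between the spherical buildings of $(E,H)$ and $(E',H')$ comes from a field isomorphism $E \cong E'$ together with a special isogeny. The isogeny is an isomorphism if $\chr E \neq 2,3$.
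\end{thm}

\begin{thm}[{\cite[6.14]{BT}, \cite{P}}]\label{open}
Let $\JJ^+ \subseteq \JJ$ be generated by the rational points of the unipotent radicals of the parabolic $F$-subgroups. Then $\JJ^+$ is closed, normal and cocompact in $\JJ$, and its proper open subgroups are compact.
\end{thm}

\subsection{Finiteness}\label{finite}
We regard $X_D(b)$ as a perfect scheme over $\overline\FF_q$, using \cite{Z} and \cite{BS} when $\chr F = 0$. By \cite{HV2}, it is locally perfectly of finite type, and $\JJ$ has finitely many orbits on its irreducible components.

Let $C$ be a component. It lies in any Schubert variety containing its generic point. So $C$ is quasi-compact and meets only finitely many other components. The stabilizer of $C$ in $\JJ$ is bounded because $C$ is. It is open because a deep congruence subgroup acts trivially on a Schubert variety. Thus it is compact and open.

\subsection{The hyperspecial case}\label{hyp}
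Fix a maximal torus and a Borel subgroup $T \subseteq B = TU$ over $\co_F$. Let $Y$ be the cocharacter lattice, $Y^+$ its dominant part, $W$ the Weyl group, and $\rho$ the half sum of the positive roots. Let $\JJ^0 \subseteq \JJ$ be the kernel of the Kottwitz homomorphism. A closed alcove is a fundamental domain for $\JJ^0$ on $\cb$, and the point stabilizers in $\JJ^0$ are the parahoric subgroups.

Assume $X_{\le\mu}(b) \ne \emptyset$. The basic class $[b]$ is then determined by $\mu$. We collect the known results that we need.

\begin{thm}\label{known}
(1) $X_{\le\mu}(b)$ is equidimensional of dimension
$$\<\rho,\mu\> - \tfrac12(\rk_F G - \rk_F J).$$

(2) $\JJ$ permutes the connected components of $X_{\le\mu}(b)$ transitively, with stabilizer $\JJ^0$.

(3) The number of $\JJ$-orbits on $\Irr X_{\le\mu}(b)$ is $\dim V_\mu(\l_b)$. Here $\l_b \in Y/(1-\s)Y$ is the best integral approximation of the Newton point \cite[\S 2.1]{HV1}, and $V_\mu(\l_b)$ is the sum of the weight spaces lying over it.

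(4) The stabilizer in $\JJ$ of each irreducible component is the parahoric subgroup of a special vertex.
\end{thm}

For (1) see \cite{Ha}, \cite{Z} for the dimension and \cite{HaV}, \cite{HV1}, \cite{Ta} for equidimensionality. Part (2) follows from \cite{N1}, since $(\mu,b)$ is Hodge-Newton irreducible. Parts (3) and (4) are proved in \cite{N2} and \cite{HZZ}. They are stated there for the open stratum $X_\mu(b)$, which is dense by (1).

\section{The intersection graph}\label{sec-graph}

\subsection{Comparison with the building}
Let $\JJ_X$ be the stabilizer of $X$ in $\JJ$. The stabilizer of each $C \in \Irr X$ is compact and so fixes a point of $\cb$. Hence there is a $\JJ_X$-equivariant map
$$c: \Irr X \to \cb.$$
Two components of $X$ that are conjugate under $\JJ$ are conjugate under $\JJ_X$. So $\JJ_X$ has finitely many orbits on $\Irr X$, and any two choices of $c$ are at bounded distance. In the hyperspecial case the only choice is $c = v$.

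\begin{prop}\label{qi}
If $X$ is not quasi-compact, then $J$ is isotropic and $c$ is a quasi-isometry from $\cg(X)$ to $\cb$.
\end{prop}
\begin{proof}
The graph is connected because $X$ is connected and locally noetherian. By \S\ref{finite} it is locally finite and infinite, and $\JJ_X$ acts on it properly and cocompactly. Thus $\JJ_X$ is a non-compact open subgroup of $\JJ$, and $J$ is isotropic.

The quotient $\JJ_X/(\JJ_X \cap \JJ^+)$ is an open subgroup of $\JJ/\JJ^+$, hence compact. So $\JJ_X \cap \JJ^+$ is not compact, and Theorem \ref{open} gives $\JJ^+ \subseteq \JJ_X$. Therefore $\JJ_X$ also acts properly and cocompactly on $\cb$. By the \v Svarc-Milnor lemma for locally compact groups \cite[\S 4.C]{CH}, the orbit maps from $\JJ_X$ to $\cg(X)$ and to $\cb$ are both quasi-isometries. As $c$ is equivariant, it is one too.
\end{proof}

\subsection{Proof of Theorem \ref{building}}
The graph $\cg(X')$ is infinite, so Proposition \ref{qi} applies to $X'$ as well. Fix a coarse inverse $\bar c$ of $c$. Then $c' \circ \psi \circ \bar c$ is a quasi-isometry $\cb \to \cb'$. Its constants do not depend on $\psi$, because $\psi$ is an isometry of graphs. By Theorem \ref{KL} there is a homothety $\phi_\psi$ such that
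\begin{equation}\label{close}
d\big(\phi_\psi(c(C)),\, c'(\psi(C))\big) \le A \quad \text{for all } C \in \Irr X,
\end{equation}
with $A$ independent of $\psi$.

By Lemma \ref{unique}, $\phi_\psi$ is the only homothety for which the left side of \eqref{close} is bounded. It is therefore independent of all choices and compatible with composition. For the same reason $\phi_j = j$ for $j \in \JJ_X$.

Now apply Theorem \ref{tits} to the boundary map of $\phi_\psi$. It gives $E \cong E'$, and for $\chr F \ne 2,3$ an isomorphism $(E,H) \cong (E',H')$. A field isomorphism between local fields respects the valuations, so this isomorphism of pairs induces a homothety $\cb \to \cb'$. It equals $\phi_\psi$ by Lemma \ref{unique}. \qed

\subsection{Proof of Theorem \ref{center}}\label{pf-center}
Let $\mathcal A_C$ be the stabilizer of the vertex $C$ in $\Aut \cg(X)$. It acts on $\cb$ by isometries through $a \mapsto \phi_a$. By \eqref{close},
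$$d(\phi_a(v(C)), v(C)) \le A \quad \text{for all } a \in \mathcal A_C.$$
So $\mathcal A_C$ has a fixed point. It contains the parahoric subgroup of $v(C)$, whose only fixed point is $v(C)$. Hence $v(C)$ is the unique fixed point of $\mathcal A_C$. The same holds for $X'$. Since $\psi \mathcal A_C \psi^{-1} = \mathcal A_{\psi(C)}$, we obtain (1).

Fix a closed alcove $\Delta \subseteq \cb$. Each $\JJ^0$-orbit in $\Irr X$ has a member with center in $\Delta$. This member is unique, because the stabilizer of $v(C)$ in $\JJ^0$ fixes $C$. By Theorem \ref{known} (2), the set
\begin{equation}\label{reps}
\{C \in \Irr X;\ v(C) \in \Delta\}
\end{equation}
is a system of representatives for $\JJ \backslash \Irr X_{\le\mu}(b)$. By (1), $\psi$ maps it onto the corresponding set for $X'$ and $\phi_\psi(\Delta)$. Now (2) follows from Theorem \ref{known} (3).

If \eqref{reps} has one element, then $v$ is injective on $\Irr X$. So (3) follows from (1). \qed

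\begin{cor}\label{siegel}
Let $F = \QQ_p$ and $G = {\rm PGSp}_{2g}$ with $g \ge 4$, and let $\mu$ be minuscule. Then $\Aut \cg(X) \cong \JJ$.
\end{cor}
\begin{proof}
Here $\rk_F J = \lfloor g/2 \rfloor \ge 2$. The field $\QQ_p$ has no nontrivial automorphisms and $J$ has no outer ones. So $\Aut \cg(X)$ embeds in $\JJ$, and the image contains $\JJ^0$.

The variety $X_{\le\mu}(b)$ has two connected components. They are exchanged by the homeomorphism $b\s$, which commutes with $\JJ$ and therefore preserves centers. For $j \in \JJ \setminus \JJ^0$, the homeomorphism $j \circ b\s$ thus preserves $X$ and induces $j$ on $\cb$.
\end{proof}

\section{The radius of an irreducible component}\label{sec-radius}
In this section $G$ is split, $b = 1$, and we are in the hyperspecial case. Thus $\mu$ lies in the coroot lattice. Put $d = \<\rho,\mu\> = \dim X$.

Let $\Gr = G(\brF)/K$, with base point $o$, and let $\Gr_\nu^\circ = K t^\nu K/K$. Write $\inv(gK,hK) = \nu$ if $g^{-1}h \in Kt^\nu K$ with $\nu \in Y^+$. Put $\nu^* = -w_0\nu$, where $w_0 \in W$ is the longest element. Then
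$$\inv(y,x) = \inv(x,y)^*, \qquad \inv(x,z) \le \inv(x,y) + \inv(y,z).$$
Since $G$ is adjoint, the set $\Gr^\s = G(F)/G(\co_F)$ of rational points is the set of special vertices of $\cb$. In particular it contains all the centers.

For $C \in \Irr X_{\le\mu}(1)$ we define the \emph{radius} $\nu(C) \in Y^+$ as the generic value of $\inv(v(C),x)$ for $x \in C$. It depends only on the $\JJ$-orbit of $C$. We have $\inv(v(C),x) \le \nu(C)$ for all $x \in C$.

\subsection{Intersections with Schubert cells}
\begin{lem}\label{cell}
Let $\nu \in Y^+$ and $X^\nu = X_{\le\mu}(1) \cap \Gr_\nu^\circ$.

(1) Each irreducible component of $X^\nu$ contains a rational point.

(2) $G(\co_F)$ has exactly $n_\mu(\nu)$ orbits on the $d$-dimensional components of $X^\nu$.
\end{lem}
\begin{proof}
Set $Z = \{y \in \Gr_\nu^\circ;\ \inv(t^\nu o, y) \le \mu\}$. Let $\bar K$ be the quotient of $K$ by a principal congruence subgroup acting trivially on $\Gr_\nu^\circ$. Define
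$$\pi: \bar K \to \Gr_\nu^\circ,\ k \mapsto k t^\nu o, \qquad \mathcal L: \bar K \to \bar K,\ k \mapsto k^{-1}\s(k).$$
Then $\pi^{-1}(X^\nu) = \mathcal L^{-1}(\pi^{-1}(Z))$. The map $\pi$ is a torsor under a connected group, and $\mathcal L$ is a finite \'etale Galois covering with group $\bar K^\s$. So the $G(\co_F)$-orbits on $\Irr X^\nu$ correspond bijectively to $\Irr Z$, and the correspondence preserves dimension. If $X_1 \in \Irr X^\nu$ corresponds to $Z_1 \in \Irr Z$, then $\mathcal L(\pi^{-1}(X_1)) = \pi^{-1}(Z_1)$.

We claim that $t^\nu o \in Z_1$. The connected group $K \cap t^\nu K t^{-\nu}$ preserves $Z$, hence $Z_1$. It contains $T(\co_\brF)$ and $U^-(\co_\brF)$, where $U^-$ is opposite to $U$. Reduction modulo $t$ maps $\Gr_\nu^\circ$ to a flag variety $G/P^-$ with $U^- \subseteq P^-$, and the preimage of the big cell $UP^-/P^-$ is $U(\co_\brF)t^\nu o$. Every $U^-$-orbit in $G/P^-$ has the base point in its closure, and so meets the big cell. Hence $Z_1$ contains a point $u t^\nu o$ with $u \in U(\co_\brF)$. A regular dominant cocharacter of $T$, evaluated on Teichm\"uller lifts, contracts this point to $t^\nu o$. As $Z_1$ is closed in $\Gr^\circ_\nu$, the claim follows.

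Thus $1 \in \pi^{-1}(Z_1)$, and $\pi^{-1}(X_1)$ meets $\bar K^\s$. This proves (1).

For (2), note that $Z$ is open in the convolution fiber
$$\{y;\ \inv(o,y) \le \nu,\ \inv(y,t^\nu o) \le \mu^*\}.$$
By the geometric Satake equivalence \cite{MV}, \cite{Z}, this fiber has dimension at most $d$. The number of its $d$-dimensional components is the multiplicity of $V_\nu$ in $V_\nu \otimes V_{\mu^*}$, which is $n_\mu(\nu)$. By semismallness, the locus where $\inv(o,y) = \nu' < \nu$ has dimension at most $\<\rho, \nu' + \mu^* - \nu\> < d$. So $Z$ has $n_\mu(\nu)$ components of dimension $d$.
\end{proof}

\begin{prop}\label{radius}
Let $C \in \Irr X_{\le\mu}(1)$.

(1) $C$ contains every $y \in \Gr^\s$ with $\inv(v(C),y) = \nu(C)$.

(2) The generic value of $\inv(o,x)$ on $C$ is $\inv(o,v(C)) + \nu(C)$.

(3) For $\nu \in Y^+$, the number of $\JJ$-orbits of components $C$ with $\nu - \nu(C) \in Y^+$ is $n_\mu(\nu)$.
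\end{prop}
\begin{proof}
(1) We may assume $v(C) = o$. Then $C \cap \Gr^\circ_{\nu(C)}$ is a component of $X^{\nu(C)}$, so it has a rational point. The group $G(\co_F)$ stabilizes $C$, and by the Cartan decomposition it is transitive on the rational points of $\Gr^\circ_{\nu(C)}$.

(2) Let $\eta = \inv(o,v(C))$. Translating by $G(\co_F)$, we may assume $v(C) = t^\eta o$. The triangle inequality gives $\inv(o,x) \le \eta + \nu(C)$ on $C$. Equality is an open condition, and it holds at $t^{\eta+\nu(C)}o$, which lies in $C$ by (1).

(3) The $d$-dimensional components of $X^\nu$ correspond to those $C$ whose generic point lies in $\Gr^\circ_\nu$. By (2) this means $\inv(o,v(C)) = \nu - \nu(C)$. On each $\JJ$-orbit, $v$ is an equivariant bijection onto $\Gr^\s$. So a $\JJ$-orbit contributes one $G(\co_F)$-orbit if $\nu - \nu(C)$ is dominant, and none otherwise. Now use Lemma \ref{cell} (2).
\end{proof}

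The monoid $Y^+$ is free. By M\"obius inversion, part (3) shows that $n_\mu$ and the multiset of radii of the $\JJ$-orbits determine each other. Since $\End V_\nu \cong \End V_{\nu^*}$, this multiset is stable under $\nu \mapsto \nu^*$.

\subsection{Reading the radius from the graph}
For a fundamental weight $\omega$ of $G$ and $C \in \Irr X$, set
$$r_\omega(C) = \max\{\<\omega, \inv(v(C),v(C_1))\>;\ C_1 \in \Irr X,\ C_1 \cap C \ne \emptyset\}.$$

\begin{prop}\label{read}
We have
$$\<\omega,\nu(C)\> = r_\omega(C) - \tfrac12 \max_{C_1 \in \Irr X} r_\omega(C_1).$$
In particular, $n_\mu$ is determined by the graph $\cg(X)$ and the map $v: \Irr X \to \cb$.
\end{prop}
\begin{proof}
If $C_1$ meets $C$, the triangle inequality through a common point gives
$$\inv(v(C),v(C_1)) \le \nu(C) + \nu(C_1)^*.$$
We show that equality is attained in every $\JJ$-orbit. Write $v(C) = g o$ with $g \in \JJ$, and fix an orbit of radius $\nu_1$. Let $C_1$ be its member with center $g t^{\nu(C) + \nu_1^*} o$. By Proposition \ref{radius} (1), the point $g t^{\nu(C)} o$ lies on both $C$ and $C_1$. In particular $C_1 \subseteq X$, and equality holds for $C_1$.

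Hence $r_\omega(C) = \<\omega,\nu(C)\> + a$, where $a = \max_{C_1} \<\omega,\nu(C_1)^*\>$. The multiset of radii is stable under $*$, so also $a = \max_{C_1} \<\omega,\nu(C_1)\>$. Thus $\max_{C_1} r_\omega(C_1) = 2a$, which proves the formula. The last assertion follows from Proposition \ref{radius} (3), applied with the representatives \eqref{reps}.
\end{proof}

\section{The multiplicities $n_\mu(\nu)$}\label{sec-rep}
This section concerns only the simply connected simple group $\widehat G$, whose weight lattice is $Y$.

\begin{thm}\label{rep}
Let $\widehat G$ be of classical type and rank at least two, or of type $G_2$. Let $\mu \neq 0$ be a dominant element of its root lattice. Then the function $n_\mu$ and the number $\<\rho,\mu\>$ determine $\mu$ up to a diagram automorphism.
\end{thm}

The number $\<\rho,\mu\>$ is used only in type $D_n$ with $n$ odd.

\subsection{Elliptic sums}
Let $m(\l) = \dim V_\mu(\l)$. If $L \subseteq Y_\RR$ is the fixed space of some element of $W$, define
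$$\Theta_L(x) = \sum_{w \in W,\ Y_\RR^w = L} m(wx - x), \qquad x \in Y.$$
Thus $\Theta_0$ is a sum of nonnegative terms indexed by the elliptic elements of $W$.

\begin{lem}\label{theta}
The function $n_\mu$ determines each $\Theta_L$.
\end{lem}
\begin{proof}
Set
$$\Theta(x) = \sum_{w \in W} \det(w)\, m(wx-x) = \sum_L (-1)^{{\rm codim}\, L}\, \Theta_L(x).$$
This function is $W$-invariant. It vanishes if $x$ is fixed by a reflection $s$, since the terms for $w$ and $ws$ cancel. The number $n_\mu(\nu)$ is the multiplicity of $V_\nu$ in $V_\nu \otimes V_\mu$. By the Brauer-Klimyk formula it equals $\Theta(\nu + \hat\rho)$, where $\hat\rho$ is the half sum of the positive roots of $\widehat G$. So $n_\mu$ determines $\Theta$.

Choose $z \in L \cap Y$ whose stabilizer in $W$ fixes $L$ pointwise. Since $m$ has finite support, for fixed $x$ and $k \gg 0$ we have
$$\Theta(x + kz) = \sum_{L' \supseteq L} (-1)^{{\rm codim}\, L'}\, \Theta_{L'}(x).$$
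The lemma follows by induction on the codimension of $L$.
\end{proof}

\subsection{Type $A_{n-1}$}
Write $\mu$ as a decreasing vector in $\ZZ^n$ with sum zero. Let $\a$ be the partition formed by its positive entries, and $\b$ the one formed by the absolute values of its negative entries. They have the same size $N$, and their lengths satisfy $\ell(\a) + \ell(\b) \le n$. We must recover the unordered pair $\{\a,\b\}$.

Every weight of $V_\mu$ has $\ell^1$-norm at most $2N$. Let $\g \in \NN^k$ and $\g' \in \NN^{n-k}$ both have sum $N$. Then
\begin{equation}\label{kostka}
m(\g,-\g') = K_{\a\g} K_{\b\g'},
\end{equation}
where $K$ denotes Kostka numbers. Indeed, if $\ell(\a) \le k \le n - \ell(\b)$, then $(\g,-\g')$ differs from $\mu$ by roots of ${\rm GL}_k \times {\rm GL}_{n-k}$, and the multiplicity can be computed in this Levi subgroup. For other $k$ both sides vanish.

The elliptic elements are the $n$-cycles. For an $n$-cycle $w$ and $x \in \ZZ^n$, the entries of $wx - x$ are the steps of a closed tour through the coordinates of $x$. Its length is at least $2(\max x - \min x)$. Therefore
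$$N = \max\{\max x - \min x;\ \Theta_0(x) \ne 0\},$$
the maximum being attained at the vector of partial sums of $\mu$.

For $S \subseteq \{1,\dots,N-1\}$ put $K_\a(S) = K_{\a\g}$, where $\g$ is the composition of $N$ with set of proper partial sums $S$. Define power series in $y_1,\dots,y_{N-1}$ by
$$A_\a = \sum_{e \in \NN^{N-1}} K_\a(\{i;\ e_i > 0\})\, y^e, \qquad D_\a = \sum_{|S| = \ell(\a)-1} K_\a(S) \prod_{i \in S} y_i.$$
Then $D_\a$ is the lowest nonzero homogeneous part of $A_\a$.

\begin{lem}\label{product}
The function $\Theta_0$ determines $D_\a D_\b$.
\end{lem}
\begin{proof}
Take $x = (0,N,z_1,\dots,z_{n-2})$ with $0 \le z_j < N$, and let $e_i$ be the number of $j$ with $z_j = i$. A tour contributes to $\Theta_0(x)$ only if it rises monotonically from the first coordinate to the second and then falls monotonically. Fix $0 \le e_i' \le e_i$ for each $i$. The number of such tours that visit $e_i'$ of the $z_j$ equal to $i$ while rising is
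$$\prod_i \binom{e_i}{e_i'}\, e_i'!\, (e_i - e_i')! = \prod_i e_i!.$$
By \eqref{kostka}, $\Theta_0(x)$ is $(e_0+1)\prod_i e_i!$ times the coefficient of $y_1^{e_1}\cdots y_{N-1}^{e_{N-1}}$ in $A_\a A_\b$. So we know $A_\a A_\b$ in degrees at most $n-2$. Its lowest nonzero part $D_\a D_\b$ has degree $\ell(\a) + \ell(\b) - 2 \le n-2$.
\end{proof}

\begin{lem}\label{irred}
Let $\ell = \ell(\a)$. If all parts of $\a$ are equal, then $D_\a = \prod_{0<j<\ell} y_{jN/\ell}$. Otherwise $D_\a$ is irreducible over $\QQ$ and is not a monomial.
\end{lem}
\begin{proof}
The monomials of $D_\a$ are $y_{s_1(\g)} \cdots y_{s_{\ell-1}(\g)}$. Here $\g$ runs over the weights of the ${\rm GL}_\ell$-module of highest weight $\a$, and $s_j(\g) = \g_1 + \cdots + \g_j$. These weights satisfy $1 \le \a_\ell \le \g_i \le \a_1$. There is only one of them exactly when all parts of $\a$ are equal.

Suppose $D_\a = PQ$ with $P$ and $Q$ nonconstant. We must show that all parts of $\a$ are equal. The factors are homogeneous. They involve disjoint sets of variables, since $D_\a$ has degree at most one in each variable. Color the indices of the variables according to the factor in which they occur. Every monomial of $D_\a$ has the same number of variables of each color.

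Any two weights are joined by a chain of weights whose successive differences are simple roots or their negatives. Each step changes a single $s_j$ by one, so it preserves the color of $s_j$. Hence the color of $s_j(\g)$ depends only on $j$; call it the color of position $j$. Moreover $s_j$ takes all integer values in $[l_j,u_j]$, where
$$l_j = \a_{\ell-j+1} + \cdots + \a_\ell, \qquad u_j = \a_1 + \cdots + \a_j.$$
If positions $i < i'$ have different colors, their intervals are disjoint, and so $u_i < l_{i'}$.

Both $(u_i)$ and $(l_i)$ are sequences of partial sums of weights. The product of any monomial of $P$ with any monomial of $Q$ occurs in $D_\a$. So we may take $u_i$ at the positions of one color and $l_i$ at the others. The resulting sequence is increasing, and is again the sequence of partial sums of a weight.

Choose $1 \le j \le \ell-2$ such that positions $j$ and $j+1$ have different colors. The $(j+1)$-st entries of the two weights just constructed give $l_{j+1} - u_j \ge \a_\ell$ and $u_{j+1} - l_j \le \a_1$. With $h = \ell - 1 - j \ge 1$, these read
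$$\sum_{i=1}^{j} (\a_i - \a_{i+h}) \le 0, \qquad \sum_{i=2}^{j+1} (\a_i - \a_{i+h}) \le 0.$$
All summands are nonnegative. So $\a_1 = \cdots = \a_{\ell-1}$ and $\a_2 = \cdots = \a_\ell$. Since $\ell \ge 3$, all parts are equal.
\end{proof}

Now factor $D_\a D_\b$. By Lemma \ref{irred}, its irreducible factors other than variables are the polynomials of the non-rectangular members of $\{\a,\b\}$, up to scalars. Such a factor determines its partition, as the lexicographically largest composition that occurs in it.

What remains is the monomial contributed by the rectangular members. If it is $1$, they all equal $(N)$. Otherwise its smallest index is $N/\ell$, where $\ell$ is the largest of their lengths. This determines one rectangle; we divide by its monomial and repeat. So $\{\a,\b\}$ is determined, and Theorem \ref{rep} holds in type $A$.

\subsection{A rearrangement lemma}
From now on partitions may have zero parts, and $\preceq$ is the dominance order on partitions of the same size. Let $x_1 \ge \cdots \ge x_k \ge 0$ be all in $\ZZ$ or all in $\frac12 + \ZZ$. For signs $\epsilon_2,\dots,\epsilon_k$, the points $\epsilon_j x_j$ cut the interval $[-x_1,x_1]$ into $k$ pieces, possibly of length zero. Let $\zeta_\epsilon(x)$ be the partition formed by their lengths. Write $\zeta(x)$ when the signs alternate.

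Part (1) below is a variant of the exchange argument for extremal tours, which goes back to Supnick \cite{Su}.

\begin{lem}\label{zigzag}
(1) $\zeta(x) \preceq \zeta_\epsilon(x)$ for all $\epsilon$. This remains true if some of the cut points $\epsilon_jx_j$ are omitted on the right side.

(2) Each partition $\l = (\l_1,\dots,\l_k)$ equals $\zeta(x)$ for some $x = x(\l)$ with
$$2x_1 = \l_1 + \cdots + \l_k, \qquad 2x_k = \l_1 - \l_2 + \l_3 - \cdots.$$
\end{lem}
\begin{proof}
(1) Suppose $\epsilon_j = \epsilon_{j+1}$; by symmetry let both be $+$. Let $-a$ be the largest of $-x_1$ and the points $-x_i$ with $2 \le i \le j$ and $\epsilon_i = -$. Let $c$ be the smallest of the points $\epsilon_i x_i$ with $i > j$. Then $a \ge x_j$ and $c \ge -x_{j+1}$.

Change all signs $\epsilon_i$ with $i > j$. The pieces between the points with $i>j$ are reflected. Only two lengths change:
$$(x_j - x_{j+1},\ a + c) \quad \text{becomes} \quad (x_j + c,\ a - x_{j+1}).$$
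The sum is the same, and both new lengths are at least $x_j - x_{j+1}$. So the partition does not increase. The number of equal adjacent signs has dropped by one, and we conclude by induction. Omitting a cut point merges two parts, which can only increase the partition.

(2) Put $d_0 = d_1 = 0$ and $d_j = d_{j-2} + \l_{k+2-j}$ for $2 \le j \le k$. By induction $d_{j-1} \le d_j$, and $d_k = \l_2 + \l_4 + \cdots$. Set $x_j = \frac12\sum_i \l_i - d_j$. Then $x$ is decreasing, and $2x_k$ is the stated alternating sum, which is nonnegative. For alternating signs the pieces, taken in turn from the two ends, have lengths $\l_k,\dots,\l_2$. The middle piece therefore has length $\l_1$.
\end{proof}

\subsection{Types $B_n$, $C_n$ and $D_n$}
We use the standard coordinates, in which the root lattice lies in $\ZZ^n$. For an integer vector $\l$, let $|\l|$ be its $\ell^1$-norm and $\l^+$ the partition formed by the absolute values of its entries. Let $\tau$ be a partition of $N$ with $k$ parts. We say that $f: \ZZ^k \to \NN$ has \emph{top} $\tau$ if
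\begin{itemize}
\item $f(\l) = 0$ whenever $|\l| > N$, and
\item for $|\l| = N$, we have $f(\l) \neq 0$ if and only if $\l^+ \preceq \tau$.
\end{itemize}
In types $B_n$ and $C_n$ the function $m$ has top $\mu$. In type $D_n$, let $\iota$ change the sign of the last coordinate; then $m + m \circ \iota$ has top $\mu^+$. In each case the necessity holds because the weights lie in the convex hull of the signed permutations of $\mu$. The sufficiency is seen on the Levi subgroup of type $A_{n-1}$.

The elliptic elements of $W$ are the signed permutations all of whose cycles are negative. In type $D$ the number of cycles is even. The entries of $wx - x$ belonging to a negative cycle $(i_1,\dots,i_r)$ are, up to sign, the steps of a path
$$x_{i_1},\ \pm x_{i_2},\ \dots,\ \pm x_{i_r},\ -x_{i_1}.$$
Every such path comes from a negative cycle, and a given cycle may be started at any of its indices. So the cycle contributes at least $2\max_j |x_{i_j}|$ to $|wx - x|$. It contributes $2|x_{i_1}|$ exactly when the path is monotone.

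\begin{lem}\label{top}
Consider a root system of type $B_k$ or $C_k$, or of type $D_k$ with $k \ge 4$ even. Let $f$ have top $\tau$, where $N = |\tau|$ is even in types $C$ and $D$. Then $\tau$ is determined by the function
$$\Phi(x) = \sum_{w \text{ elliptic}} f(wx-x)$$
on the set of weights $x$ with $x_1 \ge \cdots \ge x_k \ge 0$.
\end{lem}
\begin{proof}
Let $\l$ be a partition of $N$ with $k$ parts.

Case (1): types $B_k$ and $C_k$. The vector $x = x(\l)$ is a weight. We claim that
\begin{equation}\label{test}
\Phi(x) \neq 0 \iff \l \preceq \tau.
\end{equation}
The monotone path through the alternating points gives a negative $k$-cycle $w$ with $(wx-x)^+ = \l$. This proves one direction.

Conversely, suppose $f(wx-x) \ne 0$ with $w$ elliptic. Then $|wx-x| \le N = 2x_1$. So the path of the cycle through $1$ is monotone, and the other cycles contribute zero. By Lemma \ref{zigzag} (1), $\l \preceq (wx-x)^+ \preceq \tau$. This proves \eqref{test}.

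For any $x$ with $\Phi(x) \neq 0$ we have $2x_1 \le N$, with equality for $x = x(\tau)$. So $\Phi$ determines $N$, and then $\tau$ by \eqref{test}.

Case (2): type $D_k$ with $k$ even. Take
$$x = \big(x(\l_1,\dots,\l_{k-1}),\ \l_k/2\big).$$
As $N$ is even, $x_1 = (N - \l_k)/2$ is congruent to $x_k$ modulo $\ZZ$. So $x$ is a weight. As $k-1$ is odd,
$$2x_{k-1} = \l_1 - \l_2 + \cdots + \l_{k-1} \ge \l_{k-1} \ge 2x_k.$$
We prove \eqref{test} for this $x$. Multiply the alternating negative cycle on $\{1,\dots,k-1\}$ by the sign change at $k$. This gives an elliptic $w$ with $(wx-x)^+ = \l$.

Conversely, suppose $f(wx - x) \neq 0$ with $w$ elliptic. Since $w$ has at least two cycles, $|wx-x| \ge 2x_1 + 2x_k = N$, and equality must hold. So the path of the cycle through $1$ is monotone, and $x_i = x_k$ for every index $i$ outside this cycle. The steps outside this cycle have absolute values $0$ or $2x_k$, with sum $2x_k = \l_k$. The coordinates in this cycle form a sub-multiset of $x_1,\dots,x_{k-1}$ containing $x_1$. By Lemma \ref{zigzag} (1), $(wx-x)^+$ is obtained by adding the part $\l_k$ to a partition dominating $(\l_1,\dots,\l_{k-1})$. Hence $\l \preceq (wx-x)^+ \preceq \tau$.

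Finally, $N$ is the maximum of $2x_1 + 2x_k$ on the support of $\Phi$. So $\Phi$ determines $\tau$ as before.
\end{proof}

\subsection{End of the proof of Theorem \ref{rep}}
In types $B_n$ and $C_n$, apply Lemma \ref{top} to $f = m$, for which $\Phi = \Theta_0$. In type $D_n$ with $n$ even, apply it to $f = m + m\circ\iota$. Since $\iota$ normalizes $W$, we have $\Phi = \Theta_0 + \Theta_0 \circ \iota$. This determines $\mu$ up to $\iota$.

In type $D_n$ with $n \ge 5$ odd, put $f(\l) = m(\l,0)$ for $\l \in \ZZ^{n-1}$. This function is invariant under all signed permutations. For a partition $\l$ of even size, $(\l,0)$ is a weight of $V_\mu$ if and only if
$$\sum_{i \le j} \l_i \le \sum_{i \le j} \mu_i \quad (j \le n-2), \qquad |\l| \le \mu_1 + \cdots + \mu_{n-1} - |\mu_n|.$$
So $f$ has top $\tau = (\mu_1,\dots,\mu_{n-2},\mu_{n-1} - |\mu_n|)$, which has even size. Let $L$ be the last coordinate axis. The elements of $W$ with fixed space $L$ are the elliptic elements of $W(D_{n-1})$. By Lemma \ref{top}, $\Theta_L$ determines $\tau$. Then $\<\rho,\mu\> = \sum_i (n-i)\mu_i$ determines $\mu_{n-1}$, and hence $|\mu_n|$.

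In type $G_2$ the weight and root lattices agree. The elliptic elements are the nontrivial powers of the rotation $c$ through $\pi/3$. We have $c^{\pm1}x - x = c^{\pm2}x$ and $c^3x - x = -2x$. The two vectors $c^{\pm2}x - x$ are $W$-conjugate and have sum $-3x$. So $x$ lies in the convex hull of $W(wx-x)$ for each elliptic $w$. Hence the support of $\Theta_0$ is exactly the set of weights of $V_\mu$.

In view of Lemma \ref{theta}, this covers all cases. \qed

\section{Proof of Theorems \ref{torelli} and \ref{global}}\label{sec-proof}

\subsection{Proof of Theorem \ref{torelli}}
The hyperspecial subgroups of an adjoint group are conjugate under its rational points. Together with Theorem \ref{known} (2), this shows that isomorphic data give homeomorphic spaces.

Conversely, suppose that $X$ and $X'$ are homeomorphic. Theorem \ref{building} gives an isomorphism $(F,J) \cong (F',J')$ inducing $\phi_\psi$. The groups $G$ and $G'$ are the quasi-split inner forms of $J$ and $J'$, so $(F,G) \cong (F',G')$. Since $\dim X = \dim X'$, Theorem \ref{known} (1) gives
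$$\<\rho,\mu\> = \<\rho,\mu'\>.$$
The basic class is determined by the cocharacter. It therefore suffices to find a diagram automorphism that commutes with $\s$ and sends $\mu$ to $\mu'$.

We will use that $J$ is quasi-split only if $[b] = [1]$. Indeed, the basic classes are parametrized by $H^1(F,G)$. The map $H^1(F,G) \to H^1(F,\Aut G)$ has trivial kernel, because $G$ has a pinning over $F$.

Case (a). In types $B$, $C$ and $E_7$ there is only one nonzero minuscule cocharacter. In type $E_6$ the two are exchanged by the diagram involution. In type $A_{n-1}$ the $r$-th one has $\<2\rho,\mu\> = r(n-r)$, which determines it up to the involution. In type $D_n$ with $n \ge 5$, the vector cocharacter has $\<2\rho,\mu\> = 2n-2$. The two half-spin cocharacters have the different value $n(n-1)/2$, and are exchanged by the involution. In all these types the involution commutes with $\s$.

There remains $D_4$. If $\s$ acts with order $1$ or $3$, its centralizer is transitive on the three minuscule cocharacters. If it has order $2$, then it exchanges two of them. These have nontrivial image in $\pi_1(G)_\s$, while the third has trivial image. So $J$ is quasi-split exactly for the third. Since $J \cong J'$, we get $\mu' \in \{\mu,\s\mu\}$.

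Case (b). Here $J' \cong J = G$ is split. So $G'$ is split, and we may take $b' = 1$. Identify $(F',G')$ with $(F,G)$ by the isomorphism that induces $\phi_\psi$. Then $\phi_\psi$ is the identity, and $\psi$ preserves centers by Theorem \ref{center} (1). Proposition \ref{read} gives $n_\mu = n_{\mu'}$. Now Theorem \ref{rep} applies. \qed

\subsection{Quotients by lattices}
Let $X$ be in the hyperspecial case with $\rk_F J \ge 2$. The graph $\cg(X)$ is quasi-isometric to the simply connected geodesic space $\cb$, on which $\JJ$ acts properly and cocompactly. So it is coarsely simply connected \cite[Chapters 6 and 8]{CH}. This means that for some $R = R(X) \ge 3$, its fundamental group is normally generated by closed paths of length at most $R$.

Call a torsion-free cocompact lattice $\Gamma \subseteq \JJ^0$ \emph{deep} if each nontrivial element moves each vertex of $\cg(X)$ by more than $R$. In this case $\cg(\Gamma\backslash X) = \Gamma \backslash \cg(X)$, and $\cg(X)$ is a Galois covering of this graph with group $\Gamma$. Closed paths of length at most $R$ lift to closed paths.

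\begin{prop}\label{lattice}
Let $\Gamma$ and $\Gamma'$ be deep lattices for $X$ and $X'$, both of rank at least two. Then each isomorphism $\cg(\Gamma \backslash X) \cong \cg(\Gamma'\backslash X')$ lifts to an isomorphism $\psi: \cg(X) \to \cg(X')$, and $\phi_\psi \Gamma \phi_\psi^{-1} = \Gamma'$.
\end{prop}
\begin{proof}
Identify the two finite graphs, and let $\Pi$ be their fundamental group. Let $\Pi_r$ be the normal subgroup generated by the closed paths of length at most $r$. By the above, the two coverings correspond to $\Pi_R$ and $\Pi_{R'}$.

By symmetry assume $R \le R'$. Then $\Gamma = \Pi/\Pi_R$ surjects onto the infinite group $\Gamma' = \Pi/\Pi_{R'}$. By Margulis' normal subgroup theorem \cite[Chapter IV]{Ma}, a normal subgroup of $\Gamma$ is finite or has finite index. So the kernel is finite, and it is trivial because $\Gamma$ is torsion-free.

Thus $\Pi_R = \Pi_{R'}$. This gives an isomorphism $\psi$ of coverings with $\psi\Gamma\psi^{-1} = \Gamma'$. The last assertion holds because $\psi \mapsto \phi_\psi$ is compatible with composition and $\phi_j = j$.
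\end{proof}

\subsection{Proof of Theorem \ref{global}}
By Rapoport-Zink uniformization \cite[Corollary 7.2.16]{XZ}, the perfection of the basic locus is
$$\mathbf I(\QQ) \backslash X^{\mathbf G}_\mu(b) \times \mathbf G(\mathbb A_f^p)/K^p.$$
Each connected component of $X^{\mathbf G}_\mu(b)$ is homeomorphic to a connected component $X$ for the adjoint group \cite[Proposition 3.1]{HV1}. Its stabilizer is the kernel $\mathbf I(\QQ_p)^0$ of the Kottwitz homomorphism. So $S = \Gamma \backslash X$, where $\Gamma$ is the image in $\JJ = \mathbf I^\ad(\QQ_p)$ of
$$\Gamma_g(K^p) = \mathbf I(\QQ) \cap \mathbf I(\QQ_p)^0 \cap gK^pg^{-1}$$
for some $g \in \mathbf G(\mathbb A_f^p)$. The group $\Gamma$ is a cocompact lattice, and it is torsion-free if $K^p$ is neat.

We check that $\Gamma$ is deep for small $K^p$. Fix a neat $K_0^p$ and representatives $g_1,\dots,g_s$ of the finite set $\mathbf I(\QQ)\backslash \mathbf G(\mathbb A_f^p)/K^p_0$. Each $\Gamma_{g_i}(K_0^p)$ acts properly and cocompactly on $\cg(X)$, for each of the finitely many connected components $X$ of the adjoint variety. So only finitely many conjugacy classes of its elements $\g \ne 1$ move some vertex by at most $R$. Choose an open normal subgroup $K_1^p \subseteq K_0^p$ containing none of the corresponding elements $g_i^{-1}\g g_i$. For $K^p \subseteq K_1^p$, all the lattices $\Gamma$ are then deep. This is the meaning of ``sufficiently small''.

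Now let $\cg(S) \cong \cg(S')$. Proposition \ref{lattice} and Theorem \ref{building} give $\QQ_p \cong \QQ_{p'}$, so $p = p'$. They also give a $\QQ_p$-isomorphism $\theta: \mathbf I^\ad \to \mathbf I'^{\,\ad}$ with $\theta(\Gamma) = \Gamma'$. The lattice $\Gamma$ is Zariski dense \cite[Chapter II]{Ma}. So the graph of $\theta$ is the Zariski closure of a set of $\QQ$-points, and $\theta$ is defined over $\QQ$. \qed

\end{document}
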